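\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ts}{\theta^\star}
\newcommand{\ls}{\ell_n^\star}
\newcommand{\est}{\widehat\theta_n^N}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\newcommand{\law}{\xrightarrow{\mathcal L}}

\title{Drift estimation for i.i.d.\ diffusion processes under LDP:\\
a short proof of consistency and asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A drift parameter is to be estimated from $N$ independent, discretely observed
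diffusions under local differential privacy (LDP). Amorino, Gloter and Halconruy
proposed to release a contrast function on a grid, with Laplace noise, and to
maximize its spline interpolation. We give a short, self-contained proof that
their estimator is consistent and asymptotically normal. The noise is controlled
by variances only, no martingale limit theorem is used, and the three privacy
regimes follow from one expansion. Our hypotheses are weaker than the original
ones. The expansion also corrects two numerical factors in the limiting variances.
\end{abstract}

\tableofcontents

\section{Introduction}

Sensitive data, such as medical records, are often collected from the same person
at many successive dates. Differential privacy \cite{DMNS} measures how much a
randomized release reveals about such data. In its local version \cite{DJW} the
statistician sees only randomized records, and in the componentwise version of
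\cite{AG} the parts of a record are randomized separately.

Amorino, Gloter and Halconruy \cite{AGH} brought this constraint to diffusion
models. They consider $N$ independent copies of a diffusion with drift
$b(\ts,\cdot)$, each sampled at $n+1$ dates of a fixed interval. Every pair of
consecutive observations contributes one term to the classical Euler contrast
\cite{FZ,Kessler}. This term and its first $a$ derivatives in the parameter are
evaluated at $L_n$ grid points, truncated, and published with Laplace noise. The
estimator $\est$ maximizes the interpolated sum. A related scheme, based on
Bernstein polynomials, is studied in \cite{WGSX} for private risk minimization.
The main result of \cite{AGH}, made of its Theorems 1--3 and Corollary 1, is that
$\est$ is consistent and asymptotically normal or mixed normal. The rate depends
on whether a quantity $r_{n,N}$, defined in \eqref{eq:r}, tends to zero, to
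infinity or to a positive constant.

The only earlier proof that we know is the one in \cite{AGH}. It rests on a uniform
$L^p$ comparison of the public and private contrasts, obtained from B-spline
calculus, Rosenthal's inequality, Kolmogorov's criterion and a tail bound for sums
of Laplace variables. The limit theory of the private contrast is taken from work
on interacting particle systems \cite{AHPP} and uses a central limit theorem for
martingale arrays. The regimes are then treated in turn.

We use none of these tools. The main change is that we never bound the noise
uniformly over the grid.
\begin{itemize}
\item For consistency, the noise need not be uniformly small. It is enough that it
climbs about as high near $\ts$ as it does anywhere. This holds because its maxima
over windows of equal length have the same law and a small variance.
\item For asymptotic normality, only the difference quotients of the score based at
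$\ts$ matter. The noise of a grid cell lying $d$ steps from $\ts$ enters them with
a weight of order $1/d$. As $\sum d^{-2}<\infty$, second moments suffice.
\end{itemize}
The rest is elementary. On each cell the spline is a two-point Hermite polynomial.
Once summed over time, the private contrast is an average of $N$ i.i.d.\ functions,
and the ordinary central limit theorem handles its score. The outcome is the expansion
\begin{equation}\label{eq:main}
\sqrt N\,(\est-\ts)=\frac{G_n}{\sqrt{\Sigma_0}}
+r_{n,N}\,\frac{2(a+1)\sqrt{T\,\overline v(s_n)}}{\Sigma_0}\,G_n'
+\oP(1+r_{n,N}),
\end{equation}
valid in all regimes. Here $\Sigma_0$ is the Fisher information of one path, $s_n$
is the position of $\ts$ within its cell, $\overline v$ is an explicit polynomial,
and $G_n,G_n'$ are independent and asymptotically standard Gaussian. The estimator
and the rates are those of \cite{AGH}. The two contributions to the variance are
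smaller than stated there, by factors $2$ and $4$. The constants of \cite{AGH} are
incorrect, as explained in Remark \ref{rem:constants}.

Several ingredients have well-known sources. The variance of the maxima is bounded
by the Poincar\'e inequality for the Laplace law, whose short proof we reproduce
from Bobkov and Ledoux \cite{BL}. The comparison of windows is suggested by the
exponential mechanism \cite{MT}, whose accuracy depends on the proportion of nearly
optimal candidates and not on their total number. The weights $1/d$ are a variant
of the peeling device of M-estimation \cite[Section 5.8]{vdV}. Deducing uniform
convergence from a Sobolev inequality, as in Appendix \ref{s:contrast}, is also standard.

Section \ref{s:frame} describes the model. Section \ref{s:results} defines the
estimator and states the results, which Section \ref{s:concl} compares with those
of \cite{AGH}. Appendix \ref{s:prelim} states four lemmas, Appendix \ref{s:main}
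deduces the results from them, and Appendix \ref{s:proofs} proves the lemmas.

\section{Mathematical framework}\label{s:frame}

\subsection{Setting and assumptions}

Fix $T>0$, $\Theta=[0,1]$ and $\ts\in(0,1)$. Let $(X^i,W^i)_{i\ge1}$ be independent
copies of $(X,W)$, where $W$ is a Brownian motion and
\begin{equation}\label{eq:sde}
dX_t=b(\ts,X_t)\,dt+\sigma(X_t)\,dW_t,\qquad t\in[0,T].
\end{equation}
The initial value $X_0$ is independent of $W$ and has moments of all orders. The
first $N$ paths are sampled at the dates $t_j=j\Delta_n$, $0\le j\le n$, with
$\Delta_n=T/n$. Limits are taken as $n\to\infty$, with $N\to\infty$ and $N$ bounded
by a power of $n$. The letter $c$ denotes constants that do not depend on $n$.
The assumptions on the model are those of \cite{AGH}, except that the last one is
needed at $\ts$ only.

\begin{ass}\label{A1}
Each $b(\theta,\cdot)$ is bounded. The functions $b(\theta,\cdot)$ and $\sigma$ are
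Lipschitz, with a common constant.
\end{ass}
\begin{ass}\label{A2}
$\inf_x\sigma^2(x)>0$.
\end{ass}
\begin{ass}\label{A3}
$\sup_{\theta,x}|\partial_\theta^kb(\theta,x)|<\infty$ for every $k\ge1$.
\end{ass}
\begin{ass}[Identifiability]\label{A4}
For every $\theta\ne\ts$,
\[
D(\theta):=\int_0^T\E\Big[\frac{(b(\theta,X_t)-b(\ts,X_t))^2}{\sigma^2(X_t)}\Big]dt>0.
\]
\end{ass}
\begin{ass}[Invertibility]\label{A5}
$\Sigma_0:=\int_0^T\E\big[(\partial_\theta b(\ts,X_t)/\sigma(X_t))^2\big]dt>0$.
\end{ass}

By A\ref{A1} and A\ref{A3}, $b$ is bounded on $\Theta\times\R$. Each
$\partial_\theta^kb(\theta,\cdot)$ is continuous, by induction on $k$, since by
A\ref{A3} it is a limit, uniform in $x$, of difference quotients of
$\partial_\theta^{k-1}b$. We also use the textbook bounds for equations with
Lipschitz coefficients \cite[Problem 5.3.15]{KS}: for $p\ge2$ and $s,t\in[0,T]$,
\begin{equation}\label{eq:mom}
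\|X_t\|_p\le c(p),\qquad \|X_t-X_s\|_p\le c(p)\,|t-s|^{1/2}.
\end{equation}
Here $\|\cdot\|_p$ is the norm of $L^p(\P)$. For a function $g$ on an interval $J$
we write $\|g\|_J=\sup_J|g|$.

\subsection{Problem formulation}

At date $t_j$, individual $i$ publishes a variable $Z_j^i$ drawn from a Markov
kernel applied to $(X^i_{t_{j-1}},X^i_{t_j})$. The release is locally private at
level $\alpha$ if changing this pair multiplies the probability of any event by at
most $e^{\alpha}$. We are given levels $\alpha_1,\dots,\alpha_n\in(0,\infty)$, which
may depend on $n$, and a grid size $L_n\to\infty$. Set
\begin{equation}\label{eq:r}
\frac1{\bar\alpha_2}=\frac1n\sum_{j=1}^n\frac1{\alpha_j^2},\qquad
r_{n,N}=\frac{L_n^2\log n}{\sqrt{\bar\alpha_2}}.
\end{equation}

\section{Statistical procedure and main results}\label{s:results}

\subsection{Privatization mechanism and estimation procedure}

We recall the construction of \cite{AGH}. Fix an integer $a\ge1$. Given a shift
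$S\in[0,1)$, the grid, its cells and its span are
\[
\theta_\ell=\frac{\ell+S}{L_n}\ \ (0\le\ell\le L_n-1),\qquad
C_\ell=[\theta_\ell,\theta_{\ell+1}]\ \ (0\le\ell\le L_n-2),\qquad
I_n=[\theta_0,\theta_{L_n-1}].
\]
The shift may be random, with any law. The deterministic grid of \cite{AGH} has
$S=0$, and the random grid has $S$ uniform. The Euler contrast is built from
\[
f(\theta;x,y)=\frac{2b(\theta,x)(y-x)-\Delta_nb^2(\theta,x)}{\sigma^2(x)}.
\]
Let $\varphi$ be a bounded measurable function, equal to $1$ on $[-1,1]$ and to $0$
outside $[-2,2]$. Put $\tau_n=\sqrt{\Delta_n}\log n$ and
$\lambda_j=2(a+1)\tau_nL_n/\alpha_j$. The coordinates of $Z_j^i$, for
$0\le\ell\le L_n-1$ and $0\le k\le a$, are
\[
Z_j^{i,\ell,k}=f_j^{i,\ell,k}\,\varphi\big(f_j^{i,\ell,k}/\tau_n\big)
+\lambda_j\,\varepsilon_j^{i,\ell,k},\qquad
f_j^{i,\ell,k}=\partial_\theta^kf(\theta_\ell;X^i_{t_{j-1}},X^i_{t_j}).
\]
The $\varepsilon_j^{i,\ell,k}$ are i.i.d.\ standard Laplace variables: they have
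density $e^{-|x|}/2$, variance $2$ and characteristic function $(1+t^2)^{-1}$.
This family, the shift $S$ and the family $(X^i,W^i)_i$ are independent.

Comparing Laplace densities shows that $Z_j^i$ is private at level
$\alpha_j\sup_x|x\varphi(x)|$. This is $\alpha_j$ for
$\varphi=\mathbf 1_{[-1,1]}$, and a fixed multiple of $\alpha_j$ for the smooth
cut-off of \cite{AGH}. Our results cover both choices.

For an array $y=(y_\ell^k)$, let $Hy$ be the function on $I_n$ that is a polynomial
of degree at most $2a+1$ on each cell and satisfies
$(Hy)^{(k)}(\theta_\ell)=y_\ell^k$ for all $\ell$ and $0\le k\le a$. It exists and
is unique: on each cell these are $2a+2$ linear conditions on $2a+2$ coefficients,
and a polynomial of that degree with two zeros of order $a+1$ vanishes. By
uniqueness, $Hy$ is the $\mathcal C^a$ Hermite interpolant that \cite{AGH} writes in
a B-spline basis. The estimator $\est$ is any measurable maximizer over $I_n$ of
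\[
S_n^{N,\mathrm{pub}}=\sum_{i=1}^N\sum_{j=1}^nHZ_j^i .
\]

\subsection{Main results: consistency and asymptotic normality}

\begin{thm}[Consistency]\label{th:cons}
Under A\ref{A1}--A\ref{A4}, if $L_n\log n/\sqrt{N\bar\alpha_2}\to0$, then
$\est\to\ts$ in probability.
\end{thm}

Write $L_n\ts-S=\ls+s_n$, with $\ls$ an integer and $s_n\in[0,1)$. For large $n$,
the point $\ts$ lies in the cell $C_{\ls}$, at relative position $s_n$. Define
\[
\overline v(s)=(2a+1)^2\binom{2a}{a}^2s^{2a}(1-s)^{2a}.
\]
The variable $\overline v(s_n)$ is called $v_n(\ts)$ in \cite{AGH}.

\begin{thm}[Asymptotic expansion]\label{th:exp}
Suppose that A\ref{A1}--A\ref{A5} hold and that
\begin{equation}\label{eq:cond}
\frac{L_n^3\log n}{\sqrt{N\bar\alpha_2}}\to0,\qquad
\sqrt{N\Delta_n}+\frac{\sqrt N}{L_n^{2a+1}}=o(1+r_{n,N}).
\end{equation}
Then \eqref{eq:main} holds, where $G_n$, $G_n'$ and $S$ are independent for each
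$n$, and both $G_n$ and $G_n'$ converge in law to $\mathcal N(0,1)$.
\end{thm}

\begin{cor}[Asymptotic normality]\label{cor}
Keep the hypotheses of Theorem \ref{th:exp}. Let $G,G',U$ be independent, with
$G,G'$ standard Gaussian and $U$ uniform on $(0,1)$.
\begin{enumerate}
\item[(i)] \emph{Negligible privacy.} If $r_{n,N}\to0$, then
$\sqrt N(\est-\ts)\law\mathcal N(0,\Sigma_0^{-1})$.
\item[(ii)] \emph{Significant privacy.} If $r_{n,N}\to\infty$ and $S$ is uniform, then
\[
\frac{\sqrt{N\bar\alpha_2}}{4(a+1)\sqrt T\,L_n^2\log n}\,(\est-\ts)
\law\frac{\sqrt{\overline v(U)}}{2\Sigma_0}\,G'.
\]
\item[(iii)] \emph{Threshold.} If $r_{n,N}\to1/c_p\in(0,\infty)$ and $S$ is uniform, then
\[
\frac{\sqrt{N\bar\alpha_2}}{L_n^2\log n}\,(\est-\ts)
\law\frac{c_p}{\sqrt{\Sigma_0}}\,G+\frac{2(a+1)\sqrt{T\,\overline v(U)}}{\Sigma_0}\,G'.
\]
\end{enumerate}
In (ii) and (iii) the convergence is joint with $\overline v(s_n)\law\overline v(U)$.
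\end{cor}

\begin{rem}[The constants]\label{rem:constants}
In \cite{AGH} the variance in (i) is stated as $2\Sigma_0^{-1}$ and the conditional
variance in (ii) as $\overline v(U)\Sigma_0^{-2}$. The same factors appear in the
threshold case. The normalized private score has limiting variance $4\Sigma_0$, and
the normalized second derivative tends to $-2\Sigma_0$. Up to sign, these values
appear in the proofs of Propositions 4 and 6 of \cite{AGH}, but the statements of
those propositions record $2\Sigma_0$ and $\Sigma_0$.

For a direct check, take $b(\theta,x)=\theta$ and $\sigma=1$, so that $\Sigma_0=T$.
The private contrast divided by $N$ is $T(2\theta\bar\theta-\theta^2)$, where
$\bar\theta=(NT)^{-1}\sum_i(X_T^i-X_0^i)$, and $H$ reproduces it exactly. With
$\eta_n$ the noise spline of Appendix \ref{s:tech}, the first-order condition reads
$\est=\bar\theta+\eta_n'(\est)/(2\Sigma_0)$ when no truncation occurs. Moreover
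$\sqrt N(\bar\theta-\ts)$ has exactly the law $\mathcal N(0,\Sigma_0^{-1})$. Both of
our constants can be read off.
\end{rem}

\section{Concluding remarks}\label{s:concl}

The table shows that the hypotheses of Theorems 1--3 and Corollary 1 of \cite{AGH}
imply ours. We abbreviate $u_n=L_n\log n/\sqrt{N\bar\alpha_2}$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
&In \cite{AGH}&Here\\ \hline\hline
Growth of $L_n$&at most polynomial in $n$&not needed\\ \hline
\textbf{Consistency}&$u_n\sqrt{\log L_n}\to0$&$u_n\to0$\\ \hline
\textbf{Asymptotic normality}&$L_n^2u_n\sqrt{\log L_n}\to0$&$L_n^2u_n\to0$\\
Spline order&$a>3$&$a\ge1$\\
Spline error&$\sqrt N L_n^{2-a}=o(1+r_{n,N})$&$\sqrt N L_n^{-2a-1}=o(1+r_{n,N})$\\
Discretization&$\sqrt{N\Delta_n}=o(1+r_{n,N})$&the same\\
Negligible regime&$r_{n,N}\sqrt{\log L_n}\to0$&$r_{n,N}\to0$\\
Other two regimes&$\max_j\alpha_j/\min_j\alpha_j=O(1)$&not needed\\ \hline
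\end{tabular}
\end{center}

In particular, the logarithmic gap between the regimes, which \cite{AGH} attributes
to the method of proof, disappears, and the privacy levels matter only through
$\bar\alpha_2$. We have kept $L_n\to\infty$ throughout. The separate fixed-grid
statement for polynomial drifts \cite[Theorem 4]{AGH} is not considered here.

\appendix
\bigskip
\noindent\textbf{\Large Appendix}

\section{Preliminary results}\label{s:prelim}

From now on A\ref{A1}--A\ref{A3} are in force and $n$ is large. No constant depends
on the value of $S$.

\subsection{Splines, some tools}

For a smooth function $g$ on $\Theta$, write $Hg$ for the interpolant of the array
$(g^{(k)}(\theta_\ell))$. Every interpolant is $\mathcal C^1$ and piecewise
polynomial. Its second derivative is understood cell by cell.

\begin{lemma}\label{l:spline}
Let $u\in\{0,1,2\}$ and $s\in[0,1]$. For every array $y$, cell $C_\ell$ and
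function $g\in\mathcal C^{2a+2}(\Theta)$,
\begin{gather}
\|(Hy)^{(u)}\|_{C_\ell}\le c\sum_{k=0}^aL_n^{u-k}\big(|y_\ell^k|+|y_{\ell+1}^k|\big),
\label{eq:H1}\\
\Big|(Hy)'\Big(\theta_\ell+\frac s{L_n}\Big)
-L_n\sqrt{\overline v(s)}\,(y_{\ell+1}^0-y_\ell^0)\Big|
\le c\sum_{k=1}^a\big(|y_\ell^k|+|y_{\ell+1}^k|\big),\label{eq:H2}\\
\|(Hg-g)^{(u)}\|_{I_n}\le c\,L_n^{u-2a-2}\,\|g^{(2a+2)}\|_\Theta.\label{eq:H3}
\end{gather}
\end{lemma}

\subsection{Technical results}\label{s:tech}

Define the private contrast, the averaged noise and the noise spline by
\[
M_n(\theta)=\frac1N\sum_{i,j}f(\theta;X^i_{t_{j-1}},X^i_{t_j}),\qquad
e_\ell^k=\frac1N\sum_{i,j}\lambda_j\varepsilon_j^{i,\ell,k},\qquad
\eta_n=He.
\]
The $e_\ell^k$ are i.i.d.\ and centered. Their standard deviation $\rho_n$ satisfies
\begin{equation}\label{eq:rho}
\rho_n^2=\frac2N\sum_{j=1}^n\lambda_j^2
=8(a+1)^2T\,\frac{L_n^2\log^2n}{N\bar\alpha_2},\qquad\text{so that}\qquad
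\sqrt{2N}\,L_n\rho_n=4(a+1)\sqrt T\,r_{n,N}.
\end{equation}
The first lemma removes the truncation. The next two describe $M_n$ and $\eta_n$.

\begin{lemma}\label{l:trunc}
With probability tending to one, $N^{-1}S_n^{N,\mathrm{pub}}=HM_n+\eta_n$ on $I_n$.
\end{lemma}

Let $m(\theta)=\int_0^T\E[b^2(\ts,X_t)/\sigma^2(X_t)]\,dt-D(\theta)$.
Differentiation under the integral shows that $m$ is smooth and that
$m''(\ts)=-2\Sigma_0$.

\begin{lemma}\label{l:contrast}
\begin{enumerate}
\item[(a)] For every $k\ge0$, $\|M_n^{(k)}-m^{(k)}\|_\Theta\to0$ in probability.
\item[(b)] Under A\ref{A5},
$\sqrt N M_n'(\ts)=2\sqrt{\Sigma_0}\,G_n+\oP(1)+\OP(\sqrt{N\Delta_n})$, where $G_n$
is a function of $(X^i,W^i)_{i\le N}$ and $G_n\law\mathcal N(0,1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:noise}
\begin{enumerate}
\item[(a)] For fixed $\delta\in(0,1)$ and $B=I_n\cap[\ts-\delta,\ts+\delta]$,
\[
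\max_{I_n}\eta_n-\max_B\eta_n=\OP(\rho_n).
\]
\item[(b)] $\displaystyle K_n:=\sup_{\theta\in I_n\setminus\{\ts\}}
\frac{|\eta_n'(\theta)-\eta_n'(\ts)|}{|\theta-\ts|}=\OP(L_n^2\rho_n)$.
\item[(c)] $\eta_n'(\ts)=\sqrt2\,L_n\rho_n\big(\sqrt{\overline v(s_n)}\,G_n'+\oP(1)\big)$,
where $G_n'$ is independent of $(S,(X^i,W^i)_i)$ and $G_n'\law\mathcal N(0,1)$.
\end{enumerate}
\end{lemma}

\section{Proof of main results}\label{s:main}

Lemma \ref{l:contrast}(a) gives $\|M_n^{(2a+2)}\|_\Theta=\OP(1)$. By \eqref{eq:H3}
and Lemma \ref{l:contrast}(a) again,
\begin{equation}\label{eq:HM}
\|HM_n-m\|_{I_n}+\|(HM_n)''-m''\|_{I_n}=\oP(1),\qquad
(HM_n)'(\ts)=M_n'(\ts)+\OP(L_n^{-2a-1}).
\end{equation}
In both proofs we argue on the event of Lemma \ref{l:trunc}, on which $\est$
maximizes $HM_n+\eta_n$.

\subsection{Consistency}

\begin{proof}[Proof of Theorem \ref{th:cons}]
By \eqref{eq:rho}, the hypothesis says that $\rho_n\to0$. Take $\delta$ and $B$ as
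in Lemma \ref{l:noise}(a), and put $\gamma_n=\|HM_n-m\|_{I_n}$. Since $\est$ is a
maximizer,
\[
m(\est)+\gamma_n+\max_{I_n}\eta_n\ \ge\ \max_B\,(HM_n+\eta_n)\ \ge\
\min_Bm-\gamma_n+\max_B\eta_n .
\]
Lemma \ref{l:noise}(a) and \eqref{eq:HM} give
$m(\est)\ge m(\ts)-\delta\|m'\|_\Theta-\oP(1)$, that is,
$D(\est)\le c\delta+\oP(1)$. As $\delta$ is arbitrary, $D(\est)\to0$ in probability.
By A\ref{A4} and compactness, the continuous function $D$ is bounded away from zero
outside any neighbourhood of $\ts$. Hence $\est\to\ts$ in probability.
\end{proof}

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem \ref{th:exp}]
The first condition in \eqref{eq:cond} says that $L_n^2\rho_n\to0$. So $\est$ is
consistent by Theorem \ref{th:cons}, and $K_n=\oP(1)$ by Lemma \ref{l:noise}(b).
Using also \eqref{eq:HM} and the continuity of $m''$, we get
\begin{align*}
(HM_n)'(\est)-(HM_n)'(\ts)&=\int_{\ts}^{\est}(HM_n)''(\theta)\,d\theta
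=(-2\Sigma_0+\oP(1))(\est-\ts),\\
\eta_n'(\est)-\eta_n'(\ts)&=\oP(1)\,(\est-\ts).
\end{align*}
With probability tending to one, $\est$ is interior to $I_n$, and then
$(HM_n)'(\est)+\eta_n'(\est)=0$. Adding the two lines yields
\begin{align*}
(2\Sigma_0+\oP(1))\sqrt N(\est-\ts)
&=\sqrt N\,(HM_n)'(\ts)+\sqrt N\,\eta_n'(\ts)\\
&=2\sqrt{\Sigma_0}\,G_n+4(a+1)\sqrt{T\,\overline v(s_n)}\;r_{n,N}\,G_n'+\oP(1+r_{n,N}).
\end{align*}
In the last step, the first term is given by \eqref{eq:HM}, Lemma
\ref{l:contrast}(b) and the second condition in \eqref{eq:cond}. The second term is
given by Lemma \ref{l:noise}(c) and \eqref{eq:rho}. The right-hand side is
$\OP(1+r_{n,N})$, so division by $2\Sigma_0+\oP(1)$ gives \eqref{eq:main}. Finally,
$G_n$ is independent of $S$, and $G_n'$ is independent of $(G_n,S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) is immediate from \eqref{eq:main}. If $S$ is uniform, so is
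$s_n=(L_n\ts-S)\bmod1$. Independence then gives $(G_n,G_n',s_n)\law(G,G',U)$. Divide
\eqref{eq:main} by $4(a+1)\sqrt T\,r_{n,N}$ for (ii), and by $r_{n,N}$ for (iii).
\end{proof}

\section{Proof of preliminary results}\label{s:proofs}

\subsection{Proof of Lemma \ref{l:spline}}

For $0\le k\le a$, let $P_k,Q_k$ be the polynomials of degree at most $2a+1$ with
$P_k^{(h)}(0)=Q_k^{(h)}(1)=\mathbf 1_{h=k}$ and $P_k^{(h)}(1)=Q_k^{(h)}(0)=0$ for
$0\le h\le a$. By uniqueness of the interpolant,
\begin{equation}\label{eq:cell}
Hy\Big(\theta_\ell+\frac s{L_n}\Big)
=\sum_{k=0}^aL_n^{-k}\big(y_\ell^kP_k(s)+y_{\ell+1}^kQ_k(s)\big),\qquad s\in[0,1].
\end{equation}
Differentiating gives \eqref{eq:H1}.

The polynomial $Q_0'$ has degree at most $2a$, zeros of order $a$ at $0$ and $1$, and
integral $1$ over $[0,1]$. As $\int_0^1s^a(1-s)^ads=(a!)^2/(2a+1)!$, this forces
$Q_0'=\sqrt{\overline v}$ on $[0,1]$. Also $P_0+Q_0=1$, by uniqueness. Isolating the
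term $k=0$ in the derivative of \eqref{eq:cell} gives \eqref{eq:H2}.

Let $R$ be $g$ minus its Taylor polynomial of degree $2a+1$ at $\theta_\ell$. This
polynomial is its own interpolant, so $Hg-g=HR-R$. For $k\le 2a+2$ we have
$\|R^{(k)}\|_{C_\ell}\le L_n^{k-2a-2}\|g^{(2a+2)}\|_\Theta$. Together with
\eqref{eq:H1}, this proves \eqref{eq:H3} on each cell $C_\ell$.\qed

\subsection{Proof of Lemma \ref{l:trunc}}

Write $X^i_{t_j}-X^i_{t_{j-1}}=\sigma(X^i_{t_{j-1}})w_j^i+R_j^i$, with
$w_j^i=W^i_{t_j}-W^i_{t_{j-1}}$ and
\[
R_j^i=\int_{t_{j-1}}^{t_j}b(\ts,X_t^i)\,dt
+\int_{t_{j-1}}^{t_j}\big(\sigma(X_t^i)-\sigma(X^i_{t_{j-1}})\big)\,dW_t^i .
\]
By A\ref{A1}--A\ref{A3}, $|f_j^{i,\ell,k}|\le c(|w_j^i|+|R_j^i|+\Delta_n)$ for all
$\ell$ and all $k\le a$. The Burkholder--Davis--Gundy inequality and \eqref{eq:mom}
give $\|R_j^i\|_p\le c(p)\Delta_n$ for every $p\ge2$. By Markov's inequality and the
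Gaussian tail bound,
\[
\P\Big(\max_{i,j}|R_j^i|>\sqrt{\Delta_n}\Big)\le c(p)Nn\Delta_n^{p/2},\qquad
\P\Big(\max_{i,j}|w_j^i|>\sqrt{\Delta_n}(\log n)^{3/4}\Big)\le2Nn\,e^{-(\log n)^{3/2}/2}.
\]
As $N$ is at most polynomial in $n$, both bounds tend to zero if $p$ is large.
Outside these two events, and for large $n$, all the $|f_j^{i,\ell,k}|$ are at most
$c\sqrt{\Delta_n}(\log n)^{3/4}\le\tau_n$. Every factor $\varphi$ then equals $1$,
and the identity follows from the linearity of $H$.\qed

\subsection{Proof of Lemma \ref{l:contrast}}\label{s:contrast}

The function $M_n$ is the average of $N$ independent copies of
$F_n(\theta)=\sum_jf(\theta;X_{t_{j-1}},X_{t_j})$. Put $\bar X_t=X_{t_{j-1}}$ for
$t\in[t_{j-1},t_j)$, so that $\bar X_t\to X_t$ almost surely. Put also
\[
\psi(\theta,x,y)=\frac{2b(\theta,x)b(\ts,y)-b^2(\theta,x)}{\sigma^2(x)},
\qquad\text{so that}\qquad m(\theta)=\int_0^T\E\,\psi(\theta,X_t,X_t)\,dt.
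\]
By \eqref{eq:sde}, for every $k\ge0$ and $\theta\in\Theta$,
\begin{equation}\label{eq:F}
F_n^{(k)}(\theta)=\int_0^T\partial_\theta^k\psi(\theta,\bar X_t,X_t)\,dt
+2\int_0^T\frac{\partial_\theta^kb(\theta,\bar X_t)}{\sigma^2(\bar X_t)}\,\sigma(X_t)\,dW_t .
\end{equation}
The first integrand is bounded by $c$ and the second by $c|\sigma(X_t)|$, uniformly
in $n$ and $\theta$. Both are continuous functions of $\bar X_t$.

\smallskip\noindent(a)
By \eqref{eq:F}, \eqref{eq:mom} and It\^o's isometry, $\|F_n^{(k)}(\theta)\|_2\le c$.
By dominated convergence, $\E F_n^{(k)}(\theta)\to m^{(k)}(\theta)$. Therefore
\[
\E\big|M_n^{(k)}(\theta)-m^{(k)}(\theta)\big|
\le cN^{-1/2}+\big|\E F_n^{(k)}(\theta)-m^{(k)}(\theta)\big|
\]
is bounded uniformly in $n,\theta$ and tends to zero for each $\theta$. Its integral
over $\Theta$ thus tends to zero, for every $k$. It remains to apply the inequality
$\|g\|_\Theta\le\int_0^1(|g|+|g'|)$ to $g=M_n^{(k)}-m^{(k)}$.

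\smallskip\noindent(b)
Take $k=1$ and $\theta=\ts$ in \eqref{eq:F}. We have
\[
|\partial_\theta\psi(\ts,x,y)|
=\frac{2|\partial_\theta b(\ts,x)|\,|b(\ts,y)-b(\ts,x)|}{\sigma^2(x)}\le c|y-x|.
\]
By \eqref{eq:mom}, the first integral has $L^1$ norm at most $c\sqrt{\Delta_n}$, so it
contributes $\OP(\sqrt{N\Delta_n})$ to $\sqrt NM_n'(\ts)$. Call the stochastic
integral $\zeta_n$. By It\^o's isometry and dominated convergence, it converges in
$L^2$ to
\[
\zeta=\int_0^T\frac{\partial_\theta b(\ts,X_t)}{\sigma(X_t)}\,dW_t,
\qquad \E\zeta=0,\quad\E\zeta^2=\Sigma_0 .
\]
The copies $\zeta_n^i-\zeta^i$ are independent and centered, so
$\|N^{-1/2}\sum_{i\le N}(\zeta_n^i-\zeta^i)\|_2=\|\zeta_n-\zeta\|_2\to0$. The claim
holds with $G_n=(N\Sigma_0)^{-1/2}\sum_{i\le N}\zeta^i$, by the central limit theorem
for an i.i.d.\ sequence.\qed

\subsection{Proof of Lemma \ref{l:noise}}

We first recall the Poincar\'e inequality of \cite{BL}. If $\varepsilon$ is a finite
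vector of independent standard Laplace variables and $\Phi$ is $\kappa$-Lipschitz for
the Euclidean norm, then
\begin{equation}\label{eq:poincare}
\Var\Phi(\varepsilon)\le4\,\E|\nabla\Phi(\varepsilon)|^2\le4\kappa^2 .
\end{equation}
Indeed, in dimension one, let $h=\Phi-\Phi(0)$. Integration by parts on each
half-line gives
$\E h(\varepsilon)^2=2\E[\operatorname{sgn}(\varepsilon)h(\varepsilon)h'(\varepsilon)]$.
By Cauchy--Schwarz,
$\Var\Phi(\varepsilon)\le\E h(\varepsilon)^2\le4\E h'(\varepsilon)^2$. The general
case follows because the variance of a function of independent variables is at most
the sum of its expected variances in each variable separately (the Efron--Stein
inequality \cite[Theorem 3.1]{BLM}).

We now condition on $S$, which does not change the law of the noise. Let
$V_\ell=\sum_{k=0}^a(|e_\ell^k|+|e_{\ell+1}^k|)$. By \eqref{eq:H1},
\begin{equation}\label{eq:V}
\|\eta_n^{(u)}\|_{C_\ell}\le cL_n^uV_\ell\quad(u=0,1,2),\qquad\text{and}\qquad
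\E V_\ell^2\le c\rho_n^2 .
\end{equation}

\noindent(a)
Cover $I_n$ by $q\le1+2/\delta$ windows $J_1,\dots,J_q$, possibly overlapping, each
made of $\lfloor\delta L_n\rfloor$ consecutive cells. Number them so that
$\ts\in J_1$. Then $J_1\subset B$. Let $Y_p=\max_{J_p}\eta_n$. Formula
\eqref{eq:cell} is the same on every cell and the $e_\ell^k$ are i.i.d., so all the
$Y_p$ have the same law.

Let $\varepsilon$ be the vector of all the $\varepsilon_j^{i,\ell,k}$. By linearity,
$\eta_n(\theta)=\langle z(\theta),\varepsilon\rangle$ for a deterministic vector
$z(\theta)$, and $2|z(\theta)|^2=\E\,\eta_n(\theta)^2\le c\rho_n^2$ by \eqref{eq:V}.
As a maximum of such linear forms, $Y_p$ is a $c\rho_n$-Lipschitz function of
$\varepsilon$. So $\Var Y_p\le c\rho_n^2$ by \eqref{eq:poincare}. Since the means are equal,
\[
0\le\max_{I_n}\eta_n-\max_B\eta_n\le\sum_{p=1}^q|Y_p-Y_1|
\qquad\text{and}\qquad\E\sum_{p=1}^q|Y_p-Y_1|\le cq\rho_n .
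\]

\noindent(b)
Let $\theta\in C_\ell\setminus\{\ts\}$ and $d=|\ell-\ls|$. Then
\[
\frac{|\eta_n'(\theta)-\eta_n'(\ts)|}{|\theta-\ts|}\le cL_n^2\,\frac{V_\ell+V_{\ls}}{1+d}.
\]
For $d\le1$, integrate $\eta_n''$ between $\ts$ and $\theta$ and use \eqref{eq:V} with
$u=2$. For $d\ge2$, use \eqref{eq:V} with $u=1$ and $|\theta-\ts|\ge(d-1)/L_n$.
Bounding the largest square by the sum of the squares, we obtain
\[
\E K_n^2\le cL_n^4\sum_\ell\frac{\E(V_\ell+V_{\ls})^2}{(1+|\ell-\ls|)^2}\le cL_n^4\rho_n^2 .
\]

\noindent(c)
Put $G_n'=(e^0_{\ls+1}-e^0_{\ls})/(\sqrt2\rho_n)$. By \eqref{eq:H2},
\[
\big|\eta_n'(\ts)-\sqrt2\,L_n\rho_n\sqrt{\overline v(s_n)}\,G_n'\big|
\le cV_{\ls}=\OP(\rho_n),
\]
which is the stated expansion because $L_n\to\infty$. Let
$\pi_j=\lambda_j^2/\sum_{h}\lambda_h^2$. By \eqref{eq:rho}, the characteristic
function of $G_n'$ given $(S,(X^i,W^i)_i)$ is
\[
\chi_n(t)=\prod_{j=1}^n\Big(1+\frac{t^2\pi_j}{4N}\Big)^{-2N}.
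\]
It is not random, which proves the independence. For $x_j\ge0$ we have
$1+\sum x_j\le\prod(1+x_j)\le e^{\sum x_j}$. As $\sum\pi_j=1$, it follows that
\[
e^{-t^2/2}\le\chi_n(t)\le\Big(1+\frac{t^2}{4N}\Big)^{-2N}\longrightarrow e^{-t^2/2}.
\]
Hence $G_n'\law\mathcal N(0,1)$.\qed

\end{document}
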